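\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bphi}{\bar{\varphi}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Generic Well-posedness in Bayesian Games:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much functional analysis is needed to show that a large Bayesian game
generically has a unique affine equilibrium?
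We give a short, self-contained proof of the theorem of \citet{miyashita}
that, in linear-quadratic-Gaussian games, unique existence holds on an open
and dense set of primitives, on which the equilibrium is continuous.
The proof uses Bessel's inequality, the geometric series, and
finite-dimensional linear algebra, in place of the theory of compact
operators.
It also gives a sharp bound on the set of rescalings of strategic
interaction at which unique existence fails.
Brief proofs of the two accompanying identification theorems are included.
\end{abstract}

\section{Introduction}

Consider a large population whose members act on private signals and care
about one another's actions.
An analyst who hopes to learn about those signals from behavior first needs
the model to make a definite prediction, and one that survives small errors
in the primitives.
\citet{miyashita} supplies this foundation for
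\emph{linear-quadratic-Gaussian} (LQG) games with a continuum of
heterogeneous agents.
Theorem~1 of that paper states that the games with exactly one affine
equilibrium form an open and dense set, and that the equilibrium is
continuous on this set.
The present paper gives a simpler proof of that theorem.

The difficulty is that equilibrium coefficients solve an integral equation
$(I-T)\bphi=f$, in which the interaction operator $T$ need be neither small
nor symmetric.
The original proof runs through eleven lemmas.
It establishes compactness of $T$ by the Fr\'echet--Riesz--Kolmogorov
theorem, and then imports the Fredholm alternative and the discreteness of
the spectrum from the Riesz theory of compact operators.
A second compactness argument, uniform along a sequence of games, gives
openness.

We replace this apparatus by one inequality.
If $w$ is the weight function and $d$ is the dimension of signals, then
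Bessel's inequality gives
\[
\sum_{k=1}^n\|Te_k\|^2\le(d+1)\|w\|^2
\quad\text{for all orthonormal } e_1,\ldots,e_n.
\]
Thus $T$ can be large in only finitely many orthogonal directions.
This fact is used twice.
First, once those directions are removed, $T$ is a contraction, so a unique
solution forces $I-T$ to be invertible for the same reason as with matrices.
Second, every rescaling of $w$ at which unique existence fails uses up one
orthogonal direction, so such rescalings are isolated.
Openness and convergence then follow together from the geometric series.

Theorem~\ref{thm:well} below is the original theorem with a quantitative
form of denseness.
We also prove the other two theorems of \citet{miyashita}, which concern
identification and are much lighter.
They keep their original numbers as Theorems~\ref{thm:equiv}
and~\ref{thm:id}.
No result of that paper is used in any proof.

Section~\ref{sec:model} describes the model, Section~\ref{sec:eq} states the
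main theorem, Section~\ref{sec:id} turns to identification, and
Section~\ref{sec:conc} concludes.
Proofs are in the appendices; that of the main theorem is
Appendix~\ref{app:well}.

\paragraph{Related literature.}
The model, the three theorems, the integral equation, and the idea of
obtaining denseness by rescaling $w$ are due to \citet{miyashita}, whose
proof is the only earlier one that we know.
\citet{lmo} obtain generic unique existence with finitely many players.
\citet{graphon} and \citet{mu} allow a continuum of players and obtain
uniqueness by restricting strategic interaction.
Our treatment of aggregates follows \citet{pettis}, \citet{alnajjar}, and
\citet{mu}, and the use of actions as signals in Theorem~\ref{thm:equiv}
follows \citet{bm}.

The analytic ingredients are classical.
Splitting an integral operator into a finite-rank part and a small part is
the method of \citet{schmidt}, and \citet{ramm} and \citet{uuye} give short
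proofs of the Fredholm alternative that start from such a splitting.
Our count of eigenvalues is the inequality of \citet{schur}, with its usual
proof by triangularization.
One could shorten the original proof by noting that $T$ is Hilbert--Schmidt,
hence compact, and then quoting the Riesz theory \citep[Chapter~3]{kress} or
the analytic Fredholm theorem \citep[Theorem~VI.14]{rs}.
That route leaves the main work inside the quoted theorems.
What we add is an arrangement in which the same inequality produces both the
splitting and the count.
No approximation of kernels, extraction of subsequences, determinant, or
analytic continuation is then needed.

\section{Model}\label{sec:model}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm
of a matrix.
We write $\|\cdot\|$ for the resulting $L_2$-norm of a function on $[0,1]$
or $[0,1]^2$, and also for the norm of an operator between such functions.

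\subsection{Payoff Structure}

Agent $i\in[0,1]$ chooses $x(i)\in\R$.
Her payoff is quadratic in $x(i)$, the \emph{local aggregate}
$y(i)=\int_0^1w(i,j)x(j)\dd j$, and a state $\theta$, and it is strictly
concave in $x(i)$.
It is normalized so that her optimal action is her expectation of
$y(i)+b(i)\theta+c(i)$.
The \emph{payoff structure} $(w,b,c)$ consists of arbitrary
square-integrable real functions.
We take a version of $w$ in which every row $w(i,\cdot)$ is square
integrable.\footnote{This holds for almost every row by Tonelli's theorem.
The convention only ensures that the remaining agents also have well-defined
aggregates. It can be dropped if optimality is required of almost every
agent and profiles that agree almost everywhere are identified.}

\subsection{Information Structure}

The state is normal with mean $\mu$ and variance $\sigma^2>0$.
Agent $i$ observes a signal $S(i)\in\R^d$ with mean $m(i)$ and invertible
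covariance matrix $K(i)$.
The state and all signals are jointly Gaussian.
Let $Z(i)=K(i)^{-1/2}(S(i)-m(i))$ be the standardized signal.
The \emph{information structure} $\calP=(P,P_\theta)$ is given by
\[
P(i,j)=\E[Z(i)Z(j)^\top],\qquad P_\theta(i)=\Cov[Z(i),\theta]/\sigma .
\]
These functions are measurable, $P$ both jointly and in each argument.

It is convenient to add a constant coordinate and put $\bar Z(i)=(1,Z(i))$
and $\bar P(i,j)=\E[\bar Z(i)\bar Z(j)^\top]=\Diag(1,P(i,j))$.
The coordinates of $\bar Z(i)$ are orthonormal, so $u^\top\bar Z(i)$ has
second moment one for every unit vector $u$.
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:bounds}
|\bar P(i,j)|\le1,\qquad |P_\theta(i)|\le1 .
\end{equation}

\subsection{Strategy and Equilibrium}

An \emph{LQG game} is a tuple $\calG=(w,b,c,\calP)$.
A \emph{strategy profile} assigns to each agent a function $X(i)$ of $S(i)$
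with finite second moment, such that $i\mapsto\E[X(i)X(j)]$ is measurable
for each $j$ and $i\mapsto\E[X(i)^2]$ is integrable.
The aggregate $Y(i)$ is the Pettis integral, that is, the square-integrable
random variable satisfying
\begin{equation}\label{eq:pettis}
\E[VY(i)]=\int_0^1w(i,j)\,\E[VX(j)]\dd j
\quad\text{for every square-integrable }V .
\end{equation}

\begin{definition}
An \emph{affine equilibrium} is a strategy profile of the form
$X(i)=\bphi(i)^\top\bar Z(i)$, with
$\bphi(i)=(\varphi_0(i),\varphi(i))\in\R\times\R^d$, such that
\begin{equation}\label{eq:br}
X(i)=\E[\,Y(i)+b(i)\theta+c(i)\mid S(i)\,]\quad\text{for every }i .
\end{equation}
Its \emph{induced outcome} is the process
$\calX=\{\theta\}\cup\{X(i)\}_{i\in[0,1]}$.
\end{definition}

\section{Equilibrium Analysis}\label{sec:eq}

\subsection{Generic Well-posedness}

Let $H$ be the Hilbert space of square-integrable functions from $[0,1]$ to
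$\R^{d+1}$, and define
\[
(T\psi)(i)=\int_0^1w(i,j)\bar P(i,j)\psi(j)\dd j,\qquad
f(i)=\bigl(\mu b(i)+c(i),\ \sigma b(i)P_\theta(i)\bigr).
\]
By \eqref{eq:bounds} and the Cauchy--Schwarz inequality, $T$ maps $H$ into
$H$ and $f\in H$.
Matching coefficients in \eqref{eq:br} gives the following routine
reduction, which is verified in Appendix~\ref{app:pettis}.

\begin{lemma}\label{lem:eq}
The affine equilibria are the square-integrable functions $\bphi$ satisfying
\begin{equation}\tag{BNE}\label{eq:bne}
\bphi(i)=(T\bphi)(i)+f(i)\quad\text{for every }i .
\end{equation}
They correspond one-to-one to the solutions in $H$ of $(I-T)\bphi=f$.
\end{lemma}

Fix the prior and the dimension $d$.
As in \citet{miyashita}, the distance between two games is
\[
\|\calG-\calG'\|=\|w-w'\|+\|b-b'\|+\|c-c'\|+\|P-P'\|+\|P_\theta-P'_\theta\|,
\]
and a property is generic if it holds on an open and dense set.

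\begin{theorem}\label{thm:well}
Let $\calG=(w,b,c,\calP)$ be any LQG game.
\begin{enumerate}[\rm(i)]
\item {\rm(Denseness).}
Let $B$ be the set of $t\in\R$ for which $(tw,b,c,\calP)$ does not have a
unique affine equilibrium. Then $0\notin B$ and
\begin{equation}\label{eq:count}
\sum_{t\in B}t^{-2}\le(d+1)\|w\|^2 .
\end{equation}
In particular, for every $\epsilon>0$ there is $w'$ with
$\|w-w'\|<\epsilon$ such that $(w',b,c,\calP)$ has a unique affine
equilibrium.
\item {\rm(Openness and convergence).}
If $\calG$ has a unique affine equilibrium $\bphi$ and
$\|\calG_n-\calG\|\to0$, then $\calG_n$ has a unique affine equilibrium
$\bphi_n$ for all large $n$, and $\|\bphi_n-\bphi\|\to0$.
\end{enumerate}
\end{theorem}

The bound \eqref{eq:count} says that a bounded interval contains finitely
many exceptional scales, with a limit on their number that is independent of
$b$, $c$, and the correlations among signals.
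Its constant cannot be improved.

\begin{example}[Uniform Interaction]
Let $w\equiv1$ and fix distinct $\rho_1,\ldots,\rho_d\in(0,1)$.
Let the $r$th signal of agent $i$ be
$\sqrt{\rho_r}\,\eta_r+\sqrt{1-\rho_r}\,\eta_r(i)$, where the $\eta$'s are
independent standard normal variables and $\eta_1=(\theta-\mu)/\sigma$.
Then $T\psi$ is the constant function
$\Diag(1,\rho_1,\ldots,\rho_d)\int_0^1\psi(j)\dd j$.
Since $B$ consists of the $t$ for which $I-tT$ is not injective (Step~1 in
Appendix~\ref{app:well}), we have $B=\{1,1/\rho_1,\ldots,1/\rho_d\}$.
The sum in \eqref{eq:count} is $1+\sum_r\rho_r^2$, which can be made
arbitrarily close to $d+1$.
\end{example}

\subsection{Moment Restrictions}

Identification is stated in terms of the following outcomes, which extend
the Bayes correlated equilibria (BCE) of \citet{bm}.

\begin{definition}
A Gaussian process $\calX=\{\theta\}\cup\{X(i)\}_{i\in[0,1]}$ is a
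\emph{Gaussian BCE} under $(w,b,c)$ if, for every $i$,
\begin{align}
\E[X(i)]&=\int_0^1w(i,j)\E[X(j)]\dd j+b(i)\mu+c(i),\label{eq:bce1}\\
\Var[X(i)]&=\int_0^1w(i,j)\Cov[X(i),X(j)]\dd j+b(i)\Cov[X(i),\theta].
\label{eq:bce2}
\end{align}
It is understood that the moments displayed are measurable, jointly and in
each argument, and that $\int_0^1\E[X(i)^2]\dd i<\infty$.
\end{definition}

Every induced outcome has these regularity properties, and is a Gaussian
BCE.
Indeed, the first coordinate of \eqref{eq:bne} is \eqref{eq:bce1}, and the
other coordinates, multiplied by $\varphi(i)^\top$, give \eqref{eq:bce2}.

\section{Identification of Information Structures}\label{sec:id}

\subsection{Canonical Information Structures}

\begin{definition}
An information structure is \emph{canonical} if $d=1$ and the signals are
$S^*(i)=h(i)\theta+\varepsilon(i)$, where $h(i)\ge0$, $\Var[S^*(i)]=1$, and
$\varepsilon$ is a centered Gaussian process independent of $\theta$.
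We write $g(i,j)=\Cov[\varepsilon(i),\varepsilon(j)]$.
\end{definition}

\begin{theorem}\label{thm:equiv}
Every Gaussian BCE under $(w,b,c)$ is the induced outcome of an affine
equilibrium of $(w,b,c,\calP^*)$ for some canonical $\calP^*$.
\end{theorem}

The proof hands each agent her own standardized action.
Because the signals are exhibited as random variables, there is no need to
check that a covariance kernel is positive semidefinite or to recompute the
moments of the outcome.

\subsection{Identification in the Canonical Class}

Suppose that the analyst knows the prior and observes the conditional
distribution of actions at two known states $\theta_1\ne\theta_2$.
She can then compute $\hat X_k(i)=\E[X(i)\mid\theta=\theta_k]$ and
\begin{gather*}
\beta(i)=\frac{\hat X_1(i)-\hat X_2(i)}{\theta_1-\theta_2},\qquad
\gamma(i,j)=\Cov[X(i),X(j)\mid\theta=\theta_1],\\
v(i)=\sqrt{\sigma^2\beta(i)^2+\gamma(i,i)} .
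\end{gather*}

\begin{theorem}\label{thm:id}
Let $\calX$ be a Gaussian BCE under an unknown payoff structure.
Every canonical structure $(h,g)$ and affine equilibrium
$(\varphi_0^*,\varphi_1^*)$ that induce $\calX$ satisfy the following.
\begin{enumerate}[\rm(i)]
\item $\varphi_0^*(i)=\hat X_1(i)-\beta(i)(\theta_1-\mu)$.
\item If $\Var[X(i)]>0$ for every $i$, then
\[
h(i)=\frac{|\beta(i)|}{v(i)},\quad
g(i,i)=\frac{\gamma(i,i)}{v(i)^2},\quad
|\varphi_1^*(i)|=v(i),\quad
|g(i,j)|=\frac{|\gamma(i,j)|}{v(i)v(j)} .
\]
\item If $\hat X_1(i)\ne\hat X_2(i)$ for every $i$, then
\[
\varphi_1^*(i)=\sgn(\beta(i))\,v(i),\qquad
g(i,j)=\frac{\sgn(\beta(i)\beta(j))\,\gamma(i,j)}{v(i)v(j)} .
\]
\end{enumerate}
\end{theorem}

Here the original regression argument is already elementary, and we only
condense it.

\section{Conclusion}\label{sec:conc}

Generic well-posedness of LQG games comes from the fact that a
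square-integrable interaction can be strong in only finitely many orthogonal
directions.
This reduces solvability to linear algebra and limits the number of
exceptional scales.
Once the equilibrium equation is derived, the information structure enters
the argument only through the bounds \eqref{eq:bounds}.
As in the original theorem, uniqueness is asserted among affine strategy
profiles.

\appendix
\bigskip
\begin{center}\Large\bf Appendix\end{center}

\section{Integration of Strategy Profiles}\label{app:pettis}

This appendix checks that aggregates exist and proves Lemma~\ref{lem:eq}.
All random variables in it are square integrable.

Let $X$ be a strategy profile.
The map $j\mapsto\E[VX(j)]$ is measurable when $V$ is one of the $X(k)$.
It is therefore measurable for $V$ in their closed span, by linearity and
limits, and for every $V$, by projection onto that span.
For $u\in L_2[0,1]$, the Cauchy--Schwarz inequality gives
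\[
\Bigl|\int_0^1u(j)\E[VX(j)]\dd j\Bigr|
\le\|u\|\;\E[V^2]^{1/2}\Bigl(\int_0^1\E[X(j)^2]\dd j\Bigr)^{1/2}.
\]
Hence this integral equals $\E[V\,Lu]$ for a unique random variable $Lu$,
and $L$ is bounded and linear.
The aggregate is $Y(i)=L\,w(i,\cdot)$.
It lies in the closed span of the $X(j)$, because it is orthogonal to every
$V$ that is orthogonal to them.

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
If $X$ is affine, then $Y(i)$ is jointly Gaussian with $\theta$ and $Z(i)$
by the last remark.
The conditional expectation in \eqref{eq:br} is thus the orthogonal
projection onto the orthonormal coordinates of $\bar Z(i)$.
So \eqref{eq:br} is equivalent to
\begin{equation}\label{eq:coef}
\bphi(i)=\E[\bar Z(i)Y(i)]+f(i)\quad\text{for every }i .
\end{equation}
By \eqref{eq:pettis}, this is \eqref{eq:bne}.

Since $\E[X(i)X(j)]=\bphi(i)^\top\bar P(i,j)\bphi(j)$ and
$\E[X(i)^2]=|\bphi(i)|^2$, every measurable, square-integrable $\bphi$
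defines a strategy profile.
Conversely, an equilibrium $\bphi$ is square integrable as soon as it is
measurable.
To see measurability, expand $w(i,\cdot)$ in an orthonormal basis $(u_k)$ of
$L_2[0,1]$, so that \eqref{eq:coef} becomes
\[
\bphi(i)=f(i)+\sum_k\langle w(i,\cdot),u_k\rangle\,\E[\bar Z(i)\,Lu_k].
\]
The first factor in each term is measurable in $i$ by Fubini's theorem.
So is the second, by the span-and-projection argument above applied to the
coordinates of the $\bar Z(j)$.

Finally, the right side of \eqref{eq:bne} is defined at every $i$ and is
unaffected by changing $\bphi$ on a null set.
Each solution in $H$ therefore has exactly one version that satisfies
\eqref{eq:bne} everywhere.
\end{proof}

\section{Proofs of Main Results}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:well}}\label{app:well}

Recall that if an operator $R$ on $H$ has $\|R\|\le1/2$, then $I-R$ has the
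inverse $\sum_{k\ge0}R^k$, whose norm is at most $2$.

\begin{lemma}\label{lem:bessel}
Let $M$ be a square-integrable $(d+1)\times(d+1)$ matrix function on
$[0,1]^2$, and let $(T_M\psi)(i)=\int_0^1M(i,j)\psi(j)\dd j$.
For all orthonormal $e_1,\ldots,e_n\in H$,
\[
\sum_{k=1}^n\|T_Me_k\|^2\le(d+1)\|M\|^2 .
\]
In particular, $\|T_M\|\le\sqrt{d+1}\,\|M\|$.
\end{lemma}

\begin{proof}
Let $M_r$ be the $r$th row of $M$.
The $r$th coordinate of $(T_Me_k)(i)$ is $\langle M_r(i,\cdot),e_k\rangle$.
For almost every $i$, Bessel's inequality gives
\[
\sum_{k=1}^n\langle M_r(i,\cdot),e_k\rangle^2
\le\|M_r(i,\cdot)\|^2\le\int_0^1|M(i,j)|^2\dd j .
\]
Sum over the $d+1$ rows and integrate over $i$.
The last claim is the case $n=1$.
\end{proof}

Taking $M=w\bar P$ and using \eqref{eq:bounds}, we obtain
\begin{equation}\label{eq:key}
\sum_{k=1}^n\|Te_k\|^2\le(d+1)\|w\|^2
\quad\text{for all orthonormal }e_1,\ldots,e_n\in H .
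\end{equation}

\paragraph{Step 1: Invertibility.}
\emph{For any game, the following are equivalent: {\rm(a)} it has a unique
affine equilibrium; {\rm(b)} $I-T$ is injective; {\rm(c)} $I-T$ has a
bounded inverse.}

By Lemma~\ref{lem:eq}, (c) implies (a).
Also (a) implies (b), because adding an element of the kernel to a solution
gives a solution.
Assume (b).
Choose orthonormal vectors $e_1,e_2,\ldots$ with $\|Te_k\|>1/2$, one at a
time, for as long as possible.
By \eqref{eq:key}, this stops after at most $4(d+1)\|w\|^2$ choices.
Let $\Pi$ be the orthogonal projection onto the span of the chosen vectors.
Since no further vector can be chosen, $R=T(I-\Pi)$ has norm at most $1/2$.
Hence $I-R$ has a bounded inverse, and
\[
I-T=(I-R)(I-F),\qquad\text{where } F=(I-R)^{-1}T\Pi .
\]
The range $E$ of $F$ is finite dimensional.
The operator $I-F$ is injective by (b) and maps $E$ into $E$, so its
restriction to $E$ has an inverse $J$.
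Then $(I-F)(I+JF)=I-F+F=I$.
Thus the injective operator $I-F$ has the bounded inverse $I+JF$, which
proves (c).

\paragraph{Step 2: Denseness.}
The game $(tw,b,c,\calP)$ has the operator $tT$.
By Step~1, $t\in B$ if and only if $tT\psi=\psi$ for some $\psi\ne0$.
In particular, $0\notin B$.
Take distinct $t_1,\ldots,t_n\in B$ and nonzero $\psi_k$ with
$T\psi_k=t_k^{-1}\psi_k$.
These eigenvectors are linearly independent, since their eigenvalues differ.
Let $V_k$ be the span of $\psi_1,\ldots,\psi_k$, with $V_0=\{0\}$, and
choose a unit vector $e_k\in V_k$ orthogonal to $V_{k-1}$.
As $T-t_k^{-1}I$ maps $V_k$ into $V_{k-1}$, we have
$\langle Te_k,e_k\rangle=t_k^{-1}$.
The $e_k$ are orthonormal, so \eqref{eq:key} yields
\[
\sum_{k=1}^nt_k^{-2}\le\sum_{k=1}^n\|Te_k\|^2\le(d+1)\|w\|^2 .
\]
This proves \eqref{eq:count}.
It follows that $B\cap[0,2]$ is finite, so $w'=tw$ has the required property
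for every $t\ne1$ close enough to $1$.

\paragraph{Step 3: Openness and convergence.}
Let $T_n$ and $f_n$ be the operator and constant term of $\calG_n$.
For every $N>0$, separating the set where $|w|>N$ and using
\eqref{eq:bounds} gives
\[
\|w_n\bar P_n-w\bar P\|
\le\|w_n-w\|+N\|P_n-P\|+2\|w\mathbf 1_{\{|w|>N\}}\| .
\]
Letting $n\to\infty$ and then $N\to\infty$ shows that the left side tends to
zero, so $\|T_n-T\|\to0$ by Lemma~\ref{lem:bessel}.
The same estimate with $(b,P_\theta)$ in place of $(w,\bar P)$ gives
$\|f_n-f\|\to0$.

By Step~1, $A=(I-T)^{-1}$ exists and is bounded.
For large $n$ we have $\|A(T_n-T)\|\le1/2$, and then
\[
I-T_n=(I-T)\bigl(I-A(T_n-T)\bigr)
\]
has an inverse of norm at most $2\|A\|$.
So $\calG_n$ has a unique affine equilibrium $\bphi_n$.
Subtracting the two equilibrium equations gives
$(I-T_n)(\bphi_n-\bphi)=f_n-f+(T_n-T)\bphi$, and therefore
\[
\|\bphi_n-\bphi\|\le2\|A\|\bigl(\|f_n-f\|+\|T_n-T\|\,\|\bphi\|\bigr)
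\longrightarrow0 .
\]
This completes the proof.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:equiv}}

Let $\alpha(i)=-\Var[X(i)]^{1/2}$ if $\Cov[X(i),\theta]<0$, and
$\alpha(i)=\Var[X(i)]^{1/2}$ otherwise.\footnote{The construction in
\citet{miyashita} multiplies by $\sgn\Cov[X(i),\theta]$, which vanishes when
a random action is uncorrelated with the state. Choosing the positive sign
covers that case.}
Put $Z(i)=(X(i)-\E[X(i)])/\alpha(i)$ if $\alpha(i)\ne0$, and $Z(i)=\eta$
otherwise, where $\eta$ is a standard normal variable independent of
$\calX$.
In both cases,
\[
X(i)=\E[X(i)]+\alpha(i)Z(i).
\]
Set $h(i)=\Cov[Z(i),\theta]/\sigma^2\ge0$ and
$\varepsilon(i)=Z(i)-h(i)(\theta-\mu)$.
The process $\varepsilon$ is centered, jointly Gaussian with $\theta$, and
uncorrelated with it.
Hence $S^*(i)=h(i)\theta+\varepsilon(i)=Z(i)+h(i)\mu$ is a canonical signal,
and its standardization is $Z(i)$.
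Measurability of $P$ and $P_\theta$ is inherited from the moments of
$\calX$.

The square-integrable profile $\bphi^*(i)=(\E[X(i)],\alpha(i))$ induces
$\calX$, so it remains to check \eqref{eq:bne}.
Its first coordinate is \eqref{eq:bce1}, and its second is
\[
\alpha(i)=\int_0^1w(i,j)\Cov[Z(i),X(j)]\dd j+b(i)\Cov[Z(i),\theta].
\]
If $\alpha(i)\ne0$, this is \eqref{eq:bce2} divided by $\alpha(i)$.
If $\alpha(i)=0$, every term vanishes by the independence of
$\eta$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:id}}

We have
$X(i)=\varphi_0^*(i)+\varphi_1^*(i)h(i)(\theta-\mu)
+\varphi_1^*(i)\varepsilon(i)$,
with $\varepsilon$ centered and independent of $\theta$.
Conditional means give (i) and the first identity below, conditional
covariances give the second, and $\Var[S^*(i)]=1$ gives the third:
\[
\beta(i)=\varphi_1^*(i)h(i),\qquad
\gamma(i,j)=\varphi_1^*(i)\varphi_1^*(j)g(i,j),\qquad
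v(i)^2=\Var[X(i)]=\varphi_1^*(i)^2 .
\]
If the variances are positive, take absolute values and divide; since
$h(i)\ge0$ and $g(i,i)\ge0$, this gives (ii).
If $\beta(i)\ne0$, the first identity shows that $\varphi_1^*(i)$ has the
sign of $\beta(i)$, which gives (iii).\hfill$\square$

\end{document}
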